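\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ze}{{\mathbb Z}}
\newcommand{\Qe}{{\mathbb Q}}
\newcommand{\Fe}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bU}{{\bf U}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Ab}{{\overline A}}
\newcommand{\ab}{{\overline\alpha}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
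\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Equicharacteristic $L$-functions of strictly stable towers]
{Zeros of equicharacteristic $L$-functions of strictly stable towers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M38, 11T23, 14G10}

\begin{abstract}
In this paper we show that the equicharacteristic Riemann hypothesis
proposed by Kramer-Miller and Upton for $\Ze_p$-towers of curves with
strictly stable monodromy is false for $p=2$. Over every finite field of
characteristic $2$ we find such towers, on an ordinary elliptic curve,
for which the zeros of the $T$-adic $L$-function modulo $2$ generate
infinitely many separable quadratic extensions of $\Fe_2((T))$.
The zeros in question are located by means of root numbers in
characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the field generated by the zeros of the
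characteristic $p$ valued $L$-function of a $\Ze_p$-tower of curves.
We use Dwork's method to compare this function with $L$-functions of
characters of finite order.

Let $U$ be a smooth affine curve over a finite field of characteristic $p$.
A $\Ze_p$-tower over $U$ is given by a continuous surjection
$\rho:\pi_1(U)\to\Ze_p$. Write $\rho(\fp)$ for its value on the Frobenius
element at a closed point $\fp$. The {\em equicharacteristic $L$-function}
of the tower is
$$
L(\rho;s)=\prod_{\fp}\bigl(1-(1+T)^{\rho(\fp)}s^{\deg\fp}\bigr)^{-1}
\in\Fe_p[[T]][[s]].
$$
It is the reduction modulo $p$ of the $T$-adic $L$-function of Liu and
Wan \cite{LW}. The tower has {\em strictly stable monodromy} if, at each
point at infinity, the highest upper ramification breaks $d_n$ of its
layers satisfy $d_{n+1}=pd_n$ for all large $n$.

Newton polygons in such towers were studied by Davis, Wan and Xiao
\cite{DWX} and by Kosters and Zhu \cite{KZ} over the affine line, and by
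Kramer-Miller and Upton \cite{KU1,KU2} over ordinary curves.
In \cite[Section 1.2]{KU2} it is shown that strict stability makes
$L(\rho;s)$ entire, and that over an ordinary curve its zeros have bounded
degree over $\Fe_p((T))$. A tower is said there to satisfy the
{\em equicharacteristic Riemann hypothesis} if $L(\rho;s)$ is entire and
all its zeros lie in one finite extension of $\Fe_p((T))$. The model is
Goss's Riemann hypothesis \cite{Goss}, which grew out of the theorems of
Wan \cite{Wan1} and Sheats \cite{Sheats} on the zeta function of a
polynomial ring. Kramer-Miller and Upton give sufficient conditions for it
when the ramification is small compared with $p$. They put forward, as a
``hopeful guess'', that it holds for every tower with strictly stable
monodromy. We shall disprove this.

For the rest of the paper $p=2$, $K=\Fe_2((T))$, and $\delta\geq 25$ is a
fixed odd integer. Let $X$ be the ordinary elliptic curve
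$$
y^2+xy=x^3+x^2+1
$$
over $\Fe_2$. Its rational points are the origin $O$ and the point $(0,1)$
of order two. Translation by $(0,1)$ is an involution $\iota$ without fixed
points, and it sends $x$ to $1/x$. Let $P$ be the closed point $x=1$.
It has degree two, it is linearly equivalent to $2O$, and $\iota$ exchanges
its two geometric points. Put $U=X\setminus\{P\}={\rm Spec}\,\Ab$, and let
$d(h)$ be the order of the pole of $h\in\Ab$ at $P$.

Let $\cG$ be the set of Witt vectors $w=(w_0,w_1,\ldots)\in W(\Ab)$ with
$d(w_i)\leq 2^i\delta$ for all $i$. The Witt addition laws are isobaric, so
$\cG$ is a profinite group. Consider its closed subset
$$
\cW:=\{w\in\cG:\ d(w_0)=\delta,\ \ w+\iota w=1\}.
$$
By Artin--Schreier--Witt theory each $w\in\cW$ defines a tower $\rho_w$ over
$U$, with
$$
\rho_w(\fp)=\Tr w(\fp)=\sum_{i\geq0}2^i\Tr[w_i(\fp)].
$$
Here $[\,\cdot\,]$ is the Teichm\"uller lift and the traces go down to $\Ze_2$.
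At $P$ one has $d_1=\delta$, $d_{n+1}\geq 2d_n$ and
$d_n\leq\max_{i<n}2^{n-1-i}d(w_i)$ (see \cite{Br}). Hence
$d_n=2^{n-1}\delta$. So the tower is totally ramified at $P$ and has strictly
stable monodromy. We prove the following.

\begin{theorem}\label{T:main}
The space $\cW$ is not empty. For every $w\in\cW$ the function $L(\rho_w;s)$
is entire, and for every integer $a\geq1$ it has exactly two zeros of
$T$-adic order $-a$, counted with multiplicity.
There is a dense $G_\delta$ subset $\cW^\circ$ of $\cW$
with the following property. If $w\in\cW^\circ$ and $a$ is a large enough
power of $2$, then these two zeros are conjugate over $K$, and they generate
a separable quadratic extension of $K$ with ramification break at least
$a/2-1$.
\end{theorem}

\begin{corollary}\label{C:1}
Let $q$ be any power of $2$ and let $w\in\cW^\circ$. The tower over
$U\otimes\Fe_q$ defined by $w$ has strictly stable monodromy and does not
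satisfy the equicharacteristic Riemann hypothesis.
\end{corollary}

\begin{proof}
Let $q=2^e$. Extending the constant field leaves the breaks unchanged and
replaces the zeros by their $e$-th powers. Let $s_1,s_2$ be two conjugate
zeros as in the theorem. Then $s_1/s_2$ is a principal unit different from
$1$, so it is not a root of unity. Thus $s_1^e\neq s_2^e$ and
$K(s_1^e)=K(s_1)$. These separable quadratic fields have unbounded breaks,
so no finite extension of $K$ contains them all.
\end{proof}

\begin{remark}
(1) By Proposition \ref{P:vertex} every zero of $L(\rho_w;s)$ has degree at
most $2\delta$ over $K$. The zeros in Theorem \ref{T:main} even have integral
order. So the failure cannot be seen on the Newton polygon.

(2) Since the extensions found are separable, the hypothesis also fails in
the weaker form which asks only that the separable part of the field of
zeros be finite over $K$.
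\end{remark}

The paper is arranged as follows. Section 2 sets up the trace formula and
the splitting functions on the canonical lift of $X$. Section 3 compares
$L(\rho_w;s)$ with the $L$-function of a character of order $2^n$, twisted by
an unramified quadratic character. This twist disappears modulo $2$.
Section 4 splits off a quadratic factor of $L(\rho_w;s)$ at each positive
integral slope. In Section 5 we see that the twist changes a root number and
forces two zeros in characteristic zero. They make certain quadratic factors
converge to an irreducible inseparable polynomial. Section 6 shows that the
factors themselves are separable for generic $w$, and ends with the proof of
Theorem \ref{T:main}.

\section{Frobenius operators on the canonical lift}

Let $\ord$ be the valuation on $\overline\Qe_2$ with $\ord 2=1$. Let $\cX$ be
the canonical lift of $X$ to $\Ze_2$. It has an endomorphism $\sigma$ lifting
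the Frobenius map $\Fr$ of $X$. We also write $\sigma$ for pull-back of
functions. Lift $P$ to a divisor $\cP$ which is \'etale over $\Ze_2$. Put
$A_N=H^0(\cX,\cO(N\cP))$ and $A=\bigcup_N A_N$, and let $d(\cdot)$ also denote
the pole order along $\cP$. By Riemann--Roch, $A$ has a basis
$e_0=1,e_1,e_2,\ldots$ such that $e_0,\ldots,e_{2N-1}$ is a basis of $A_N$
for each $N\geq1$, and this remains true modulo every power of $2$. Set
$$
\nu_j:=\lfloor j/2\rfloor,\qquad\mbox{so that}\quad
\nu_j\leq d(e_j)\leq\nu_j+1.
$$
For $R\geq0$ put
$$
v_R\Bigl(\sum c_je_j\Bigr):=\inf_j\bigl(\ord c_j-R\,d(e_j)\bigr).
$$
Then $v_R(hh')\geq v_R(h)+v_R(h')$. The weak completion $A^\dagger$ consists
of the series over $\Ze_2$ with $v_R>-\infty$ for some $R>0$.

Let $\theta$ generate the invariant differentials on $\cX$. Define $\psi$ by
$\sigma_*(h\theta)=\psi(h)\theta$, where $\sigma_*$ is the trace of the finite
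flat map $\sigma$ on differentials. The reduction $\cC$ of $\psi$ modulo $2$ is
the Cartier operator. Write $\psi(e_j)=\sum_i\psi_{ij}e_i$.

\begin{lemma}\label{L:growth}
Let $h\in A_N$ and $l\geq0$. Modulo $2^{l+1}$ one has
$\sigma(h)\in A_{2N+2l}$ and $\psi(h)\in A_{\lceil N/2\rceil+l}$.
Moreover, $\psi_{ij}$ is even unless $2\nu_i\leq\nu_j$.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal sheaf of $\cP$. The invertible ideals $\sigma^*\cI$ and
$\cI^2$ agree modulo $2$. Hence modulo $2^{l+1}$ we have
$\cI^{2(M+l)}\subset(\sigma^*\cI)^M$ and $(\sigma^*\cI)^{M+l}\subset\cI^{2M}$
for all $M\geq 0$. The first inclusion gives the bound for $\sigma(h)$.
The second, with the projection formula, gives the bound for $\psi(h)$.
Finally, the Cartier operator takes a pole of order at most $\nu+1$ to one of
order at most $\lfloor\nu/2\rfloor+1$.
\end{proof}

In particular $\sigma$ acts on $A^\dagger$. Let $\cO=\Ze_2[\zeta]$ with $\zeta$
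a root of unity of $2$-power order. A closed point $\fp$ of $U$ has a unique
lift $\hat\fp:A^\dagger\to W(k(\fp))$ carrying $\sigma$ to the Frobenius
automorphism $F$. For $\alpha\in A^\dagger\otimes\cO$ let $N_\fp(\alpha)$ be
the norm of $\alpha(\hat\fp)$ from $W(k(\fp))\otimes\cO$ to $\cO$.
We shall use Monsky's trace formula \cite{Monsky}, in the form with
coefficients given in \cite{Wan2}.

\begin{theorem}\label{T:trace}
For $\alpha\in A^\dagger\otimes\cO$ one has
$$
\prod_\fp\bigl(1-N_\fp(\alpha)s^{\deg\fp}\bigr)^{-1}
=\frac{\det(1-s\,\psi\circ\alpha)}{\det(1-s\Tr_\sigma\circ\,\alpha)},
$$
where $\Tr_\sigma$ is the trace of $\sigma$ on functions, and the determinants
are those of nuclear operators on $A^\dagger\otimes\cO[1/2]$.
\end{theorem}

The determinants may be computed from the matrices in the basis $(e_j)$.
Since $\Fr$ is inseparable, $\Tr_\sigma$ is divisible by $2$. So the denominator
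lies in $1+2s\,\cO[[2s]]$.

Let $E(Z)=\exp(\sum_{i\geq0}Z^{2^i}/2^i)$ be the Artin--Hasse series. It is an
isometry from the open unit disc about $0$ onto the one about $1$. The next
lemma adapts Dwork's splitting function \cite{Dwork} to the lift $\sigma$.

\begin{lemma}\label{L:split}
Let $E(\varpi)=\zeta\neq1$ and $v=\ord\varpi$. Let $b\in A_e$ have reduction
$\bar b$. Suppose that $0<R\leq1/8$ and $(2e+4)R<v$. Then there is
$\Gamma\in A^\dagger\otimes\cO$ with $v_R(\Gamma-1)>1$ such that
$\Theta(\varpi,b):=E(\varpi b)\Gamma$ satisfies
$$
N_\fp(\Theta(\varpi,b))=\zeta^{\Tr[\bar b(\fp)]}\qquad\mbox{for all }\fp.
$$
\end{lemma}

\begin{proof}
Put $\gamma_j=\sum_{i\leq j}\varpi^{2^i}/2^i$. As $\log\zeta=0$, we also have
$\gamma_j=-\sum_{i>j}\varpi^{2^i}/2^i$. Use the first expression if
$2^jv\leq1$ and the second otherwise. This gives $\ord\gamma_j\geq2^jv-j$.

By Lemma \ref{L:growth}, $v_R(\sigma(b)-b^2)\geq1-2R-2eR$. For $m\geq 1$ we have
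$m(1-2R)-\ord m\geq1-4R$. So the binomial theorem gives
$$
v_R\bigl(b^{2^{j+1}}-\sigma(b)^{2^j}\bigr)\geq j+1-4R-2^{j+1}eR.
$$
Hence the $j$-th term of the exponent in
$$
\Gamma:=\exp\Bigl(\sum_{j\geq0}\gamma_j\bigl(b^{2^{j+1}}-\sigma(b)^{2^j}\bigr)\Bigr)
$$
has $v_R\geq1-4R+2^j(v-2eR)>1$. Thus $\Gamma$ converges and $v_R(\Gamma-1)>1$.

Put $b_0=b(\hat\fp)$, $\beta=[\bar b(\fp)]$ and
$\Delta_j=b_0^{2^j}-\beta^{2^j}$. Then $\ord\Delta_j\geq j+1$, so
$Q=\exp(\sum_j\gamma_j\Delta_j)$ converges. Summation by parts gives
$$
\frac{Q}{F(Q)\,\Gamma(\hat\fp)}
=\exp\Bigl(\sum_j\gamma_j(\Delta_j-\Delta_{j+1})\Bigr)
=\exp\Bigl(\sum_j\frac{\varpi^{2^j}\Delta_j}{2^j}\Bigr)
=\frac{E(\varpi b_0)}{E(\varpi\beta)}.
$$
The norm of $Q/F(Q)$ is $1$, and the norm of $E(\varpi\beta)$ is
$E(\varpi)^{\Tr\beta}$.
\end{proof}

\section{Comparison of two Frobenius matrices}

We fix $w\in\cW$ and a lift $b_i\in A_{2^i\delta}$ of each $w_i$.
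The constants in this section do not depend on these choices.

\subsection{The $T$-adic matrix}

Define the variable $\pi$ by $E(\pi)=1+T$, so that $\Ze_2[[\pi]]=\Ze_2[[T]]$. Put
$$
\alpha_0(\pi):=\prod_{i\geq0}E(\pi^{2^i}b_i).
$$
Its coefficient of $\pi^m$ lies in $A_{\delta m}$. Write $\psi=\psi_0+\psi_1$,
where the matrix of $\psi_0$ has entries in $\{0,1\}$ and that of $\psi_1$ has
even entries. Lemma \ref{L:growth} shows that
$2d(e_i)\leq d(e_j)+1+2\ord\psi_{ij}$. Hence for $0<R\leq1/8$,
\begin{equation}\label{E:psi}
v_{2R}(\psi h)\geq v_R(h)-R,\qquad v_{2R}(\psi_1h)\geq v_R(h)+1-3R.
\end{equation}

Let $M=(m_{ij})$ be the matrix of $\psi_0\circ\alpha_0(\pi)$. Its entries lie in
$\Ze_2[[\pi]]$. Writing $\ord_\pi$ for the order of vanishing at $\pi=0$, the last
assertion of Lemma \ref{L:growth} gives
\begin{equation}\label{E:m}
\ord_\pi m_{ij}\geq\max\bigl(0,(2\nu_i-\nu_j)/\delta\bigr).
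\end{equation}
Therefore $C(\pi,s):=\det(1-sM)=\sum_kc_k(\pi)s^k$ is defined, and
\begin{equation}\label{E:hodge}
\ord_\pi c_k\geq H(k):=\frac1\delta\sum_{i<k}\nu_i.
\end{equation}
For an integer $a\geq1$ set
$$
\mu_a:=\min_k\bigl(H(k)-ak\bigr)=\sum_{\nu_i<\delta a}(\nu_i/\delta-a).
$$
This is an integer. The minimum is attained exactly for
$2\delta a\leq k\leq2\delta a+2$.

\subsection{Approximation at a root of unity}

For a divisor $D$ on $X$ put $\omega(D)=1$ if $D$ is linearly equivalent to a
multiple of $O$, and $\omega(D)=-1$ otherwise. Since $X(\Fe_2)$ has order two,
$\omega$ is an unramified quadratic character. So there is $b\in A$ with
$\omega(\fp)=(-1)^{\Tr[\bar b(\fp)]}$ for all $\fp$ in $U$.

Let $n\geq2$, let $\zeta$ be a primitive $2^n$-th root of unity, and put
$$
\Lambda_n(s):=\prod_\fp\bigl(1-\zeta^{\rho_w(\fp)}\omega(\fp)s^{\deg\fp}\bigr)^{-1}
=\sum_k\ell_ks^k.
$$
For $0\leq i<n$ define $\varpi_i$ by $E(\varpi_i)=\zeta^{2^i}$. Write
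$\varpi=\varpi_0$ and $v=2^{1-n}$, so that $\ord\varpi_i=2^iv$. From
$E(Z)^2=E(Z^2)\exp(2Z)$ we get $\ord(\varpi_{i+1}-\varpi_i^2)=1+2^iv$.
By induction,
\begin{equation}\label{E:varpi}
\ord(\varpi_i-\varpi^{2^i})\geq1+2^{i-1}v.
\end{equation}

\begin{proposition}\label{P:compare}
Let $n$ be large enough and $a=2^{n-2}$. Then for all $k\geq0$:

{\rm(1)} $\ord(\ell_k-c_k(\varpi))\geq1/2$;

{\rm(2)} $\ord(\ell_k-c_k(\varpi))-k/2\geq v\mu_a+1/4$.
\end{proposition}

\begin{proof}
Put $r=v/\delta$ and $R=v/(2\delta+5)$. Then $2R=(1-\epsilon)r$ with
$\epsilon=5/(2\delta+5)\leq1/11$. Lemma \ref{L:split} applies with this $R$ to
each factor of
$$
\alpha:=\Theta(\varpi_{n-1},b)\prod_{i<n}\Theta(\varpi_i,b_i),
$$
and $N_\fp(\alpha)=\zeta^{\rho_w(\fp)}\omega(\fp)$.

We first compare $\alpha$ with $\alpha_0(\varpi)$. One has
$v_R(b_i)\geq-2^{i-1}v$. By (\ref{E:varpi}) the difference
$\Theta(\varpi_i,b_i)-E(\varpi^{2^i}b_i)$ has $v_R\geq1$ for $i<n$. So does
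$E(\varpi^{2^i}b_i)-1$ for $i\geq n$. Also
$v_R(\Theta(\varpi_{n-1},b)-1)\geq1-R\,d(b)$. Hence
$$
v_R(\alpha-\alpha_0(\varpi))\geq1-R\,d(b).
$$
Write the matrix of $\psi\circ\alpha$ as $(m_{ij}(\varpi)+m'_{ij})$. Then
$(m'_{ij})$ is the matrix of
$\psi\circ(\alpha-\alpha_0(\varpi))+\psi_1\circ\alpha_0(\varpi)$.
For large $n$ all $m'_{ij}$ have order at least $1/2$. With Theorem
\ref{T:trace} this proves (1). Moreover, (\ref{E:psi}) gives
\begin{equation}\label{E:error}
\ord m'_{ij}\geq1-(d(b)+4)R+2R\nu_i-R\nu_j.
\end{equation}

Now put $\lambda_i=\min(r\nu_i,\,2R\nu_i+2\epsilon)$ and
$\eta_i=\min(r\nu_i,\,3/4)$. We claim that
\begin{equation}\label{E:weights}
\ord m_{ij}(\varpi)\geq\eta_i+\lambda_i-\lambda_j,\qquad
\ord m'_{ij}\geq3/4+\lambda_i-\lambda_j.
\end{equation}
For large $n$ the second inequality follows from (\ref{E:error}), because
$\lambda_j\geq R\nu_j$ and $1-2\epsilon>3/4$. If $\lambda_j=r\nu_j$, the first
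is immediate from (\ref{E:m}). Otherwise (\ref{E:m}) gives
$$
\ord m_{ij}(\varpi)\geq(1-\epsilon)(2r\nu_i-r\nu_j)=4R\nu_i+2\epsilon-\lambda_j.
$$
If $r\nu_i\leq1$, then $4R\nu_i+2\epsilon\geq2r\nu_i\geq\eta_i+\lambda_i$.
If $r\nu_i>1$, then $2R\nu_i>3/4=\eta_i$ and $2R\nu_i+2\epsilon\geq\lambda_i$.
This proves the claim.

Write $\det(1-s\,\psi\circ\alpha)=\sum_kD_ks^k$. Expand $D_k$ as a signed sum of
products of entries $m_{ij}(\varpi)$ and $m'_{ij}$, indexed by permutations of
$k$-element sets. In each product the $\lambda$'s of (\ref{E:weights}) cancel.
Since $av=1/2$, every finite set $I$ of indices satisfies
$\sum_{i\in I}(\eta_i-1/2)\geq v\mu_a$. So a product with $l$ factors $m'_{ij}$
has order at least $k/2+v\mu_a+l/4$. The products with $l=0$ add up to
$c_k(\varpi)$. Hence
$$
\ord D_k-k/2\geq v\mu_a,\qquad\ord(D_k-c_k(\varpi))-k/2\geq v\mu_a+1/4.
$$
By Theorem \ref{T:trace}, $\ell_k-D_k$ lies in $\sum_{l\geq1}2^lD_{k-l}\cO$.
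So $\ord(\ell_k-D_k)-k/2\geq v\mu_a+1/2$, and (2) follows.
\end{proof}

\begin{corollary}\label{C:L}
One has $L(\rho_w;s)=C(\pi,s)\bmod2$. In particular $L(\rho_w;s)$ is entire.
\end{corollary}

\begin{proof}
The substitution $\pi\mapsto\varpi$ identifies $\Fe_2[[\pi]]/(\pi^{2^{n-1}})$ with
$\cO/2\cO$. It takes $L(\rho_w;s)$ to $\Lambda_n(s)$, since
$\omega\equiv1\bmod2$. By Proposition \ref{P:compare}(1) the two series in the
statement agree modulo $\pi^{2^{n-2}}$ for all large $n$. The last assertion
follows from (\ref{E:hodge}).
\end{proof}

\section{Newton polygon of $L(\rho_w;s)$}

We show that (\ref{E:hodge}) is an equality modulo $2$ at both ends of each
segment of positive integral slope. Periodic contact of this kind was found in
\cite{DWX,KZ,KU2}; we give a direct proof in our case. A leading minor is
reduced to a block which is local at the pole, as in \cite{LZ} for the
projective line and in \cite{KU1} for ordinary curves. The local block is
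handled by the following lemma.

\begin{lemma}\label{L:local}
Let $G=\prod_{i\geq0}E(g_iZ^{2^i\delta})$ with $g_i\in\Fe_4$ and $g_0\neq0$.
Let $N$ be $\delta a-1$ or $\delta a$, and let $f\in\Fe_4[Z]$ be a combination
of $Z,\ldots,Z^N$. If $Z^2,Z^4,\ldots,Z^{2N}$ do not occur in $Gf$, then $f=0$.
\end{lemma}

\begin{proof}
Since $G$ is a series in $Z^\delta$, we may assume that all exponents in $f$ are
congruent modulo $\delta$ to one $c$ with $1\leq c\leq\delta$. Put $a'=a$ if
$c<\delta$, and $a'=\lfloor N/\delta\rfloor$ if $c=\delta$. Then
$\deg f\leq\delta(a'-1)+c$, and the even part of $Gf$ vanishes to order at least
$2\delta a'+c$.

Denote even and odd parts by the subscripts $+$ and $-$. Put $g=g_0Z^\delta$ and
$\kappa=g^2+g^4+g^8+\cdots$, so that $\kappa^2+\kappa=g^2$. We have
$G_-=Z\,dG/dZ=(g+\kappa)G$. Taking even parts gives $gG_-=\kappa G_+$.
So the even part of $Gf$ is $G_+(f_++f_-\kappa/g)$, and $G_+$ is a unit.
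It follows that
$$
\Bigl(f_++f_-\frac{\kappa}{g}\Bigr)\Bigl(f_++f_-\frac{\kappa+1}{g}\Bigr)
=f^2+\frac{f_+f_-}{g}
$$
has order at least $(2\delta a'+c)+(c-\delta)$ at $Z=0$. If $f\neq0$, the right
side is a nonzero Laurent polynomial of degree
$2\deg f\leq2\delta a'+2c-2\delta$. This is impossible.
\end{proof}

\begin{proposition}\label{P:vertex}
Let $a\geq1$. For $k=2\delta a$ and $k=2\delta a+2$, the reduction of $c_k$
modulo $2$ has order exactly $H(k)$.
\end{proposition}

\begin{proof}
Write $k=2N+2$ and work modulo $2$. The first $k$ indices are those with
$\nu_i\leq N$. By (\ref{E:m}), every other principal minor of size $k$ has order
greater than $H(k)$. So we must show that the matrix
$$
\bigl(\pi^{-(2\nu_i-\nu_j)/\delta}\,m_{ij}\bigr)_{0\leq i,j<k}
$$
is invertible at $\pi=0$. There its entries with $\nu_i=0<\nu_j$ vanish, so it is
block triangular.

The block with $\nu_i=\nu_j=0$ is the Cartier operator on $H^0(X,\Omega^1(P))$.
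It is bijective on residues, and it is bijective on regular differentials
because $X$ is ordinary.

For the other block let $1/Z$ be a local parameter at $P$. For $\nu\geq1$, taking
leading terms identifies the span of $e_{2\nu}\theta$ and $e_{2\nu+1}\theta$ with
$\Fe_4Z^\nu\,dZ/Z$. Only leading terms contribute to the block. Let $g_i$ be the
coefficient of $Z^{2^i\delta}$ in $w_i$. In the notation of Lemma \ref{L:local},
the block sends $f$ to the square roots of the coefficients of
$Z^2,Z^4,\ldots,Z^{2N}$ in $Gf$. It is injective by that lemma.
\end{proof}

By (\ref{E:hodge}) and Proposition \ref{P:vertex}, the series
$\pi^{-\mu_a}L(\rho_w;\pi^{-a}z)$ lies in $\Fe_2[[\pi]]\langle z\rangle$. Modulo
$\pi$ it is $z^{2\delta a}$ times a quadratic polynomial with nonzero constant
term. Hensel's lemma gives a unique factorization
\begin{equation}\label{E:factor}
\pi^{-\mu_a}L(\rho_w;\pi^{-a}z)=(z^2+t_az+u_a)\,S_a(z),\qquad
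S_a\equiv z^{2\delta a}\bmod\pi.
\end{equation}
Here $t_a,u_a\in\Fe_2[[T]]$ depend continuously on $w$, and $u_a$ is a unit.
The zeros of $L(\rho_w;s)$ of order $-a$ are $\pi^{-a}$ times the roots of
$z^2+t_az+u_a$.

\section{Root numbers and the quadratic factors}

So far the condition $w+\iota w=1$ has played no role. We use it now.

\begin{proposition}\label{P:root}
For $n\geq2$, the polynomial $\Lambda_n(s)$ is divisible by $1+2\zeta s^2$.
\end{proposition}

\begin{proof}
We recall three standard facts (see \cite{Tate}). Let $\chi$ be an idele class
character of $X$ of finite order, with conductor ${\mathfrak f}\neq0$.
First, $L(\chi;s)$ is a polynomial of degree $\deg{\mathfrak f}$, because $X$ has
genus one. Second, the map $\gamma\mapsto2/\gamma$ takes its reciprocal roots to
those of $L(\chi^{-1};s)$. Third, twisting by an unramified character $\omega_1$
multiplies the product of the reciprocal roots by $\omega_1({\mathfrak f})$,
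because the canonical class is trivial.

Choose square roots of $\zeta$ and of $-1$, and put
$$
\chi=\zeta^{\rho_w}\cdot(\sqrt\zeta\,)^{-\deg},\qquad
\omega_1=\omega\cdot(\sqrt{-1}\,)^{\deg}.
$$
The conductor of $\chi$ is $mP$, where $m=2^{n-1}\delta+1$ is odd.

Let $\varphi:X\to Y=X/\langle\iota\rangle$ be the quotient map. For a closed point
${\mathfrak q}$ of $\varphi(U)$ we have
$\rho_w(\varphi^*{\mathfrak q})=\Tr(w+\iota w)({\mathfrak q})=\deg{\mathfrak q}$.
Thus $\chi$ is trivial on the idele classes of $Y$. It follows that
$\chi\circ\iota=\chi^{-1}$, and that the representation induced from $\chi$ to $Y$
is orthogonal. By Poincar\'e duality, Frobenius acts on its first cohomology group
as a symplectic similitude with multiplier $2$. So the $2m$ reciprocal roots of
$L(\chi;s)$ have product $2^m$. (This is the function field case of the theorem of
Fr\"ohlich and Queyrut \cite{FQ}.)

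Since $P\sim2O$, we have $\omega_1(P)=-1$. So the reciprocal roots of
$L(\chi\omega_1;s)$ have product $-2^m$. Next,
$\omega(\iota D)=(-1)^{\deg D}\omega(D)$, and therefore
$\omega_1\circ\iota=\omega_1^{-1}$. Hence $\chi\omega_1$ and its inverse have the
same $L$-function, whose reciprocal roots are then permuted by
$\gamma\mapsto2/\gamma$. The sign of their product shows that $-\sqrt2$ occurs with
odd multiplicity. Since their number is even, so does $\sqrt2$.

Finally $\zeta^{\rho_w}\omega=\chi\omega_1\cdot(\sqrt\zeta/\sqrt{-1}\,)^{\deg}$.
So both square roots of $-2\zeta$ are reciprocal roots of $\Lambda_n$.
\end{proof}

\begin{proposition}\label{P:limit}
If $a$ is a large enough power of $2$, then for every $w\in\cW$,
$$
t_a\equiv0,\qquad u_a\equiv(1+T)^{-1}\pmod{T^{a/4}}.
$$
\end{proposition}

\begin{proof}
Write $a=2^{n-2}$ and let $s_0$ be a root of $1+2\zeta s^2$. Then
$\ord s_0=-1/2$, so $z_0=\varpi^as_0$ is a unit. By Propositions \ref{P:root} and
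\ref{P:compare}(2),
\begin{equation}\label{E:small}
\ord\bigl(\varpi^{-\mu_a}C(\varpi,\varpi^{-a}z_0)\bigr)\geq1/4.
\end{equation}
Let $\Omega$ be the ring of integers of $\overline\Qe_2$ modulo the elements of
order at least $1/4$. It has characteristic $2$. So $\pi\mapsto\varpi$,
$z\mapsto z_0$ defines a homomorphism $\Fe_2[[\pi]]\langle z\rangle\to\Omega$.
It sends $1+T$ to $\zeta$, and its kernel on $\Fe_2[[T]]$ is $(T^{a/2})$.

By (\ref{E:hodge}), $\pi^{-\mu_a}C(\pi,\pi^{-a}z)$ has coefficients in
$\Ze_2[[\pi]]$. By Corollary \ref{C:L} its reduction modulo $2$ is the left side of
(\ref{E:factor}). By (\ref{E:small}) this maps to zero in $\Omega$, while $S_a$
maps to a unit. Thus $z_0^2+t_az_0+u_a=0$ in $\Omega$.

From $E(\varpi_{n-1})=-1$ we get $\varpi_{n-1}\equiv2\bmod4$. With (\ref{E:varpi})
this gives $\ord(\varpi^{2a}/2-1)\geq1/2$. Hence
$z_0^2=-\varpi^{2a}/(2\zeta)$ equals $\zeta^{-1}$ in $\Omega$. Squaring the relation
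$t_az_0=u_a+\zeta^{-1}$, we obtain
$$
(1+T)\,t_a^2\equiv\bigl((1+T)u_a+1\bigr)^2\pmod{T^{a/2}}.
$$
The terms with odd exponent give $Tt_a^2\equiv0$, so $T^{a/4}$ divides $t_a$.
It then divides $(1+T)u_a+1$ as well.
\end{proof}

\section{Separability of the quadratic factors}

It remains to choose $w$ so that the $t_a$ do not vanish. In this section we work
in characteristic $2$.

For a rational $\varrho>0$, let $\bU_\varrho$ be the affinoid obtained from $X_K$
by deleting the two open discs on which a local parameter at $P$ has $T$-adic order
greater than $\varrho$. It is smooth, geometrically connected and stable under
$\iota$. Extend $\Fr$ to a $K$-morphism, and again write $\sigma$ for pull-back by
it. This morphism is bijective on geometric points, it has ramification index $2$
everywhere, and $\Fr^{-1}(\bU_\varrho)=\bU_{\varrho/2}$.

Take $\varrho=1/(2\delta)$. The ring $B$ of functions on $\bU_\varrho$ consists of
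the series $\sum c_je_j$ over $K$ with $\ord_Tc_j-\varrho\,d(e_j)\to\infty$.
The reduction $\ab=\prod_iE(\pi^{2^i}w_i)$ of $\alpha_0$ is a unit of $B$.
Put $\cU=\cC\circ\ab$, with $\cC$ extended $K$-linearly. The matrix of $\cU$ is $M$
modulo $2$. So $\cU$ is completely continuous by (\ref{E:m}), and
$\det(1-s\,\cU)=L(\rho_w;s)$.

Let $\Ab^\iota$ and $B^\iota$ be the rings of invariants. As $\iota$ acts freely,
$\Ab^\iota=(1+\iota)\Ab$, the $K$-span of $\Ab^\iota$ is dense in $B^\iota$, and $B$
is locally free of rank two over $B^\iota$.

\begin{lemma}\label{L:simple}
Let $N$ be a nonzero closed subspace of $B$ which is stable under $\cU^2$ and under
multiplication by $\Ab^\iota$. Then $N=B$. The same holds after any finite extension
of $K$.
\end{lemma}

\begin{proof}
Define the derivation $\partial$ by $dh=(\partial h)\theta$. Since $\theta$ is fixed
by the Cartier operator, it is logarithmic, and so $\sigma(\cC h)=h+\partial h$.
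Hence for $g\in\Ab^\iota$,
$$
\sigma(\cU(gh))=g\,\sigma(\cU h)+(\partial g)\,\ab h.
$$
The derivation $\partial$ descends to a nowhere vanishing vector field on $Y$. So
the functions $\partial g$ generate the unit ideal of $\Ab^\iota$. It follows that
$\ab N$ lies in the $\Ab^\iota$-span of $\sigma(\cU N)$. The same applies to $\cU N$,
which is stable under $\Ab^\iota$ because $g\,\cU=\cU g^2$.
With $\beta=\ab\,\sigma(\ab)$ we obtain, on $\bU_{\varrho/4}$,
\begin{equation}\label{E:descent}
\beta N\subset\Ab^\iota\cdot\sigma^2(N).
\end{equation}

Suppose that $N\neq B$, and consider the functions
$D(h,h')=h\cdot\iota h'-h'\cdot\iota h$ with $h,h'\in N$. As $N$ is a proper
$B^\iota$-submodule of $B$, they have a common zero. If they all vanish to order at
least $m$ at a point $\xi$, then by (\ref{E:descent}) they all vanish to order at
least $4m$ at $\Fr^{-2}(\xi)$. A nonzero element of $B$ has finitely many zeros,
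counted with multiplicity. So all the $D(h,h')$ are zero.

Take $h\neq0$ in $N$. We have shown that $h'/h$ is $\iota$-invariant for all
$h'\in N$. By (\ref{E:descent}) so is $\beta h/\sigma^2(h)$. That is,
$$
\beta/\iota\beta=\sigma^2(\phi)/\phi,\qquad\mbox{where }\phi=h/\iota h.
$$
Let $\xi\in U(\Fe_{4^m})$ be a point whose Frobenius orbit avoids the zeros and
poles of $\phi$. The number of points excluded is bounded independently of $m$.
Multiply the last identity over the points $\Fr^{2i}(\xi)$ with $0\leq i<m$. This
gives
$$
(1+T)^{\Tr w(\xi)}=(1+T)^{\Tr w(\iota\xi)},
$$
with traces from $W(\Fe_{4^m})$. The two exponents add up to $2m$, so
$\Tr w(\xi)=m$. In particular the absolute trace of $w_0(\xi)$ is the same for all
these $\xi$. Since $w_0$ has a pole of odd order, this contradicts Weil's bound for
large $m$. The argument is unchanged over a finite extension of $K$.
\end{proof}

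\begin{proposition}\label{P:dense}
For each $a\geq1$, the set of $w\in\cW$ with $t_a\neq0$ is open and dense in $\cW$.
\end{proposition}

\begin{proof}
Openness follows from continuity. Suppose that $t_a$ vanishes on a neighborhood of
some $w$. We use the Riesz theory of completely continuous operators; see
\cite{Serre}, and \cite[Section 3]{Buzzard} for families. Let $\Pi$ be the projector
of $B$ onto the plane $V$ belonging to the two eigenvalues of $\cU$ of order $a$.
It is also a Riesz projector of $\cU^2$, so it is a limit of polynomials in $\cU^2$.
The trace of $\cU$ on $V$ is $\pi^at_a/u_a=0$. Hence $\cU^2$ acts on $V$ as a scalar.

Let $h\in\Ab$ and let ${\sf V}$ denote the Verschiebung. For large $l$ the vectors
$w+{\sf V}^l([h]-[\iota h])$ lie in $\cW$, and they tend to $w$. The map
$w\mapsto\ab$ takes sums to products. So the operator attached to such a vector is
the value at $y=\pi^{2^l}$ of the analytic family
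$$
\cU_y=\cU\circ\frac{E(yh)}{E(y\,\iota h)}=\cU+y\,\cU\circ(h+\iota h)+\cdots.
$$
For small $y$, the projector $\Pi$ extends to an analytic family of Riesz projectors
$\Pi_y$. The function $\Tr(\Pi_y\cU_y)$ vanishes at $y=\pi^{2^l}$ for all large $l$,
so its derivative at $0$ vanishes. The derivative $\Pi'$ of $\Pi_y$ at $0$ satisfies
$\Pi\Pi'\Pi=(1-\Pi)\Pi'(1-\Pi)=0$, whence $\Tr(\Pi'\cU)=0$. We conclude that
\begin{equation}\label{E:trace}
\Tr(\Pi\,\cU g)=0\qquad\mbox{for all }g\in\Ab^\iota.
\end{equation}

Let $\cD$ be the closed $K$-span of the operators $\cU^{2m}g$ with $m\geq0$ and
$g\in\Ab^\iota$. It is an algebra, because $g\,\cU=\cU g^2$, and it contains $\Pi$.
So $\cB=\Pi\cD\Pi$ is a subalgebra of $\End(V)$ containing the identity. Since
$\cU^2$ is a scalar on $V$, the algebra $\cB$ is spanned by the operators $\Pi g\Pi$.
As $\cU$ is nonzero on $V$, (\ref{E:trace}) shows that $\cB\neq\End(V)$.

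By Burnside's theorem, after a finite extension of $K$ there is a line $Kh_0$ in $V$
which is stable under $\cB$. Let $N$ be the closure of $\cD h_0$. Then
$\Pi N=Kh_0$, so $N$ is neither $0$ nor $B$. This contradicts Lemma \ref{L:simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first check that $\cW$ is not empty. The point $P$ is the pull-back of a rational
point $P'$ of $Y$. Twist the exact sequence
$0\to\cO_Y\to\varphi_*\cO_X\to\cO_Y\to0$ by $NP'$ with $N\geq1$.
As $H^1(Y,\cO(NP'))=0$, every invariant $g$ with $d(g)\leq N$ has the form
$h+\iota h$ with $d(h)\leq N$. Take $h$ with $h+\iota h=1$ and $d(h)\leq1$, and add
to it an invariant function of pole order $\delta$. Call the sum $w_0$ and start
with $w=[w_0]$.

Suppose that $w\in\cG$ and that the first $i$ components of $w+\iota w-1$ vanish,
where $i\geq1$. The next component is invariant and has pole order at most
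$2^i\delta$. Write it as $h+\iota h$ with $d(h)\leq2^i\delta$, and replace $w$ by
$w-{\sf V}^i[h]$. This process converges to an element of $\cW$.

The assertions about every $w\in\cW$ follow from Corollary \ref{C:L} and
(\ref{E:factor}). Let $\cW^\circ$ be the set of $w$ with $t_a\neq0$ for all $a\geq1$.
By Proposition \ref{P:dense} and Baire's theorem it is a dense $G_\delta$ subset of
the compact space $\cW$.

Let $w\in\cW^\circ$ and let $a\geq8$ be a power of $2$ to which Proposition
\ref{P:limit} applies. Then $u_a\equiv1+T\bmod T^2$. So $u_a=f^2+Tg^2$ with
$f,g\in\Fe_2[[T]]$ and $g$ a unit. The substitution $z=t_aZ+f$ turns
$z^2+t_az+u_a=0$ into
$$
Z^2+Z=\frac{Tg^2}{t_a^2}+\frac{f}{t_a}.
$$
Since $\ord_Tt_a\geq a/4\geq2$, the right side has a pole of odd order
$2\ord_Tt_a-1$. Hence this Artin--Schreier equation is irreducible over $K$, and
its ramification break is $2\ord_Tt_a-1\geq a/2-1$.
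\end{proof}

\begin{remark}
(1) A root number forces only two zeros, whereas a wildly ramified extension has
degree at least $p$. So the method is confined to $p=2$. It also needs an involution
without fixed points, which excludes the projective line. The question of
Kramer-Miller and Upton remains open for odd $p$, and for towers over the
projective line.

(2) The set $\cW^\circ$ comes from a category argument. We have not exhibited a
member of it in closed form.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br}
{\sc Jean-Luc Brylinski:}
Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces,
{\it Ann. Inst. Fourier} {\bf 33} (1983), 23--38.

\bibitem{Buzzard}
{\sc Kevin Buzzard:}
Eigenvarieties, in {\it $L$-functions and Galois representations},
London Math. Soc. Lecture Note Ser. {\bf 320} (2007), 59--120.

\bibitem{DWX}
{\sc Christopher Davis; Daqing Wan; Liang Xiao:}
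Newton slopes for Artin--Schreier--Witt towers,
{\it Math. Ann.} {\bf 364} (2016), 1451--1468.

\bibitem{Dwork}
{\sc Bernard Dwork:}
On the zeta function of a hypersurface,
{\it Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf 12} (1962), 5--68.

\bibitem{FQ}
{\sc Albrecht Fr\"ohlich; Jacques Queyrut:}
On the functional equation of the Artin $L$-function for characters of real
representations, {\it Invent. Math.} {\bf 20} (1973), 125--138.

\bibitem{Goss}
{\sc David Goss:}
A Riemann hypothesis for characteristic $p$ $L$-functions,
{\it J. Number Theory} {\bf 82} (2000), 299--322.

\bibitem{KZ}
{\sc Michiel Kosters; Hui June Zhu:}
On slopes of $L$-functions of $\Ze_p$-covers over the projective line,
{\it J. Number Theory} {\bf 187} (2018), 430--452.

\bibitem{KU1}
{\sc Joe Kramer-Miller; James Upton:}
Newton polygons of sums on curves I: local-to-global theorems,
arXiv:2110.08656.

\bibitem{KU2}
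{\sc Joe Kramer-Miller; James Upton:}
Newton polygons of sums on curves II: variation in $p$-adic families,
arXiv:2110.08657.

\bibitem{LZ}
{\sc Hanfeng Li; Hui June Zhu:}
Zeta functions of totally ramified $p$-covers of the projective line,
{\it Rend. Sem. Mat. Univ. Padova} {\bf 113} (2005), 203--225.

\bibitem{LW}
{\sc Chunlei Liu; Daqing Wan:}
$T$-adic exponential sums over finite fields,
{\it Algebra Number Theory} {\bf 3} (2009), 489--509.

\bibitem{Monsky}
{\sc Paul Monsky:}
Formal cohomology III. Fixed point theorems,
{\it Ann. Math.} {\bf 93} (1971), 315--343.

\bibitem{Serre}
{\sc Jean-Pierre Serre:}
Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques,
{\it Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf 12} (1962), 69--85.

\bibitem{Sheats}
{\sc Jeffrey Sheats:}
The Riemann hypothesis for the Goss zeta function for $\Fe_q[T]$,
{\it J. Number Theory} {\bf 71} (1998), 121--157.

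\bibitem{Tate}
{\sc John Tate:}
Number theoretic background, in {\it Automorphic forms, representations and
$L$-functions}, Proc. Sympos. Pure Math. {\bf 33}, Part 2 (1979), 3--26.

\bibitem{Wan1}
{\sc Daqing Wan:}
On the Riemann hypothesis for the characteristic $p$ zeta function,
{\it J. Number Theory} {\bf 58} (1996), 196--212.

\bibitem{Wan2}
{\sc Daqing Wan:}
Higher rank case of Dwork's conjecture,
{\it J. Amer. Math. Soc.} {\bf 13} (2000), 807--852.

\end{thebibliography}
\end{document}
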